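\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}

\title[The three point condition for elliptic systems]{The three point condition in the Riemann mapping theorem for elliptic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 30C62, 35J46; Secondary 31A05}
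\keywords{Beltrami equations, quasiconformal maps, harmonic maps, Lyapunov domains, uniqueness}

\begin{abstract}
Let $f$ be a homeomorphic solution of a $K$-elliptic first order system which maps the unit disk onto a Jordan domain $D$. We ask whether three boundary values determine $f$. For $C^1$ domains and for convex domains they always do. For a piecewise Lyapunov domain with largest angle $\alpha\pi$ they do if $K^2(\alpha-1)\le\alpha$, and for every polygon this bound is exact. For linear systems corners impose no bound on $K$. For general Jordan domains the answer is negative for every $K>1$, even for linear systems, and even if three points are replaced by any given number of points.
\end{abstract}
\maketitle

\section{Introduction}

Our standing hypothesis is $(\mathrm{E}_K)$: the function $\cH:\UU\times\CC\to\CC$, where $\UU$ is the unit disk, is measurable in the first variable, and
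\[
\cH(z,0)=0,\qquad |\cH(z,\xi)-\cH(z,\xi')|\le k|\xi-\xi'|,\qquad k=\frac{K-1}{K+1}<1 .
\]
We then call
\begin{equation}\label{sys}
f_{\bar z}=\cH(z,f_z)\quad\text{a.e. in }\UU
\end{equation}
a \emph{$K$-elliptic system}. It is \emph{linear} if $\cH$ is $\RR$-linear in $\xi$. A \emph{Riemann solution} for a bounded Jordan domain $D$ is a $W^{1,2}_{\rm loc}$ homeomorphism of $\UU$ onto $D$ which satisfies \eqref{sys}. It is $K$-quasiconformal ($K$-qc), so it extends to a homeomorphism of the closures.

The Riemann mapping theorem for elliptic systems goes back to Lavrentiev \cite{La}, Bers and Nirenberg \cite{BN} and Bojarski \cite{Bo}. As in the conformal case, one normalizes a solution by its values at three points of $\TT=\partial\UU$, or at one interior and one boundary point. The existence theory needs no regularity of $\partial D$. The uniqueness proofs known to us need a disk, or at least a smooth domain, as the target (see Section \ref{back}). As far as we know, the following question has remained open beyond that case.

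\medskip
\noindent\textbf{Question 1.} Is a Riemann solution for $D$ determined by its values at three boundary points?
\medskip

To state the answer we need a definition.

\begin{definition}[Regulated and piecewise Lyapunov domains]
(i) A bounded Jordan domain $D$ is \emph{Lipschitz} if $\partial D$ is locally a rotated Lipschitz graph.

(ii) A Lipschitz domain is \emph{regulated} if the unit tangent of $\partial D$, which exists almost everywhere, has one-sided limits at every point. Then $D$ has an interior angle $\alpha(b)\pi\in(0,2\pi)$ at each $b\in\partial D$. We put $\alpha(D)=\max_b\alpha(b)\in[1,2)$.

(iii) A Lipschitz domain is \emph{piecewise Lyapunov} if $\partial D$ is a finite union of closed $C^{1,\mu}$ arcs, $0<\mu<1$.
\end{definition}

Bounded convex domains and $C^1$ Jordan domains are regulated, with $\alpha(D)=1$.

\begin{theorem}\label{A}
Let $f_1\ne f_2$ be Riemann solutions of the same $K$-elliptic system for a Lipschitz domain $D$. Let $n_\UU$ be the number of zeros of $f_1-f_2$ in $\UU$, counted with local degree, and $n_\TT$ the number of its zeros on $\TT$.
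\begin{itemize}
\item[(I)] We have $n_\UU\le1$.
\item[(II)] Suppose that $D$ is regulated, $\alpha=\alpha(D)$, and one of the following holds:
\begin{itemize}
\item[(a)] $K^2(\alpha-1)<\alpha$;
\item[(b)] $K^2(\alpha-1)=\alpha$ and $D$ is piecewise Lyapunov;
\item[(c)] the system is linear.
\end{itemize}
Then $2n_\UU+n_\TT\le2$. Hence a Riemann solution is determined by three boundary values, and also by one interior and one boundary value.
\end{itemize}
\end{theorem}

\begin{theorem}\label{B}
Suppose that the Jordan domain $D$ has a corner with straight sides and angle $\alpha\pi$, $1<\alpha<2$, and that $K^2(\alpha-1)>\alpha$. Then some $K$-elliptic system has two distinct Riemann solutions for $D$ which agree at three points of $\TT$.
\end{theorem}

Thus, for a polygon with largest angle $\alpha\pi$, Question 1 has a positive answer for all $K$-elliptic systems if and only if $K^2(\alpha-1)\le\alpha$. For an L-shaped domain this means $K\le\sqrt3$.

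On regulated domains, each of the assumptions ``$K\le\sqrt2$'' and ``the system is linear'' is enough. On general Jordan domains even both together are not.

\begin{theorem}\label{C}
Let $\varepsilon>0$ and $m\in\mathbb N$. There are a holomorphic function $\omega$ on $\UU$ with $|\omega|<\varepsilon$, a Jordan domain $D$, and a Riemann solution $f$ for $D$ of the linear system
\begin{equation}\label{harm}
f_{\bar z}=\overline{\omega}\,\overline{f_z},
\end{equation}
with the following properties.
\begin{itemize}
\item[(I)] The map $f$ is bi-Lipschitz and extends to a $(1+\varepsilon)$-qc map of the plane. The curve $\partial D$ is real-analytic outside two points.
\item[(II)] For any $m$ points of $\overline\UU$, uncountably many Riemann solutions of \eqref{harm} for $D$ agree with $f$ at these points.
\end{itemize}
\end{theorem}

In the borderline case (b) of Theorem \ref{A} we adapt the argument by which Bo\v zin and Mateljevi\'c \cite{BM} proved that harmonic qc maps onto Lyapunov domains are co-Lipschitz. They observed that an angle condition $|\arg w|\le c|w|^\mu$ survives a qc change of variable, with a smaller exponent. The boundary lower bound for a harmonic map into a half-plane holds whatever this exponent is. We apply this idea to the \emph{difference} $F=f_1-f_2$, whose boundary values are chords of $\partial D$. The proof of Theorem \ref{A} has three ingredients.
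\begin{itemize}
\item[(S-1)] A boundary zero of $F$ is detected by the argument principle, unless the nearby values of $F$ lie asymptotically in a half-plane.
\item[(S-2)] In the half-plane case, the angle condition for chords is transported to the coordinate in which $F$ is holomorphic. At a Lyapunov corner it follows that $\max|F|\ge c\,r^{K(\alpha-1)}$ at distance $r$ from the zero.
\item[(S-3)] At such a corner each $f_j$ is within $O(r^{\alpha/K})$ of the vertex, and it is rigid if this rate is attained.
\end{itemize}

Section \ref{back} contains background and the distortion estimate behind (S-3). In Section \ref{main} we prove the local result, Theorem \ref{local}, and deduce Theorem \ref{A}. Theorems \ref{B} and \ref{C} are proved in Sections \ref{sharp} and \ref{wild}, which can be read independently of Section \ref{main}.

\section{Background}\label{back}

The following example explains the bound on $K$.

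\begin{example}
Let $1<\alpha<2$. On the upper half-plane $\HH$ the maps
\[
re^{i\theta}\mapsto r^{\alpha/K}e^{i\alpha\theta},\qquad re^{i\theta}\mapsto r^{K(\alpha-1)}e^{i(\alpha-1)\theta}
\]
are $K$-qc. The first maps $\HH$ onto a sector. On $\RR$ the second points along the positively oriented boundary of that sector. So adding a small multiple of the second to the first pushes both sides forward and leaves the vertex in place. Near $0$ the second map is negligible compared with the first exactly when $K^2(\alpha-1)>\alpha$.
\end{example}

For the existence of Riemann solutions, which we do not use, see \cite{La,BN,Bo,BI} and \cite[Chapter 9]{AIM}. Uniqueness for linear systems was studied under smoothness assumptions by Gergen, Dressel and McLeod \cite{GD,MGD}, and for maps onto a disk by Bojarski \cite{Bo}. Counting the zeros of a difference is the classical method here, and we claim no novelty for smooth targets. Fixed point indices play a similar role in the work of He and Schramm \cite{HeS}. One cannot simply reduce to the disk by a conformal map of $D$. The new system depends on the unknown function through the derivative of that map, which for our domains is in general not Lipschitz.

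The closest earlier result concerns the whole plane. It is due to Astala, Clop, Faraco, J\"a\"askel\"ainen and Sz\'ekelyhidi.

\begin{theorem}[\cite{ACFJS}]
If $K<\sqrt2$, a $K$-elliptic system on $\CC$ has exactly one homeomorphic solution which fixes $0$ and $1$. For each $K>\sqrt2$ there is a system with two such solutions.
\end{theorem}

From that paper we take the comparison of the growth of a difference with the growth of the solutions, and the use of Kirszbraun's theorem to fit a system to a given pair of maps. Our threshold $\sqrt{\alpha/(\alpha-1)}$ tends to their constant as $\alpha\to2$.

The solutions of \eqref{harm} are the harmonic maps with dilatation $\omega$. Hengartner and Schober \cite{HS} proved a mapping theorem for them with a different normalization, $f(0)=w_0$ and $f_z(0)>0$. They allow $|\omega|$ to approach $1$, and the map is then onto only in a weak sense. For a counterexample to uniqueness in that setting see Weitsman \cite{We}, and for a positive result see \cite{BLW}.

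\subsection{Notation and standard facts}
We write $u\preceq v$ if $u\le Cv$ for a constant $C$, and $u\approx v$ if $u\preceq v\preceq u$. A $W^{1,2}_{\rm loc}$ map $F$ is $K$-quasiregular ($K$-qr) if $|F_{\bar z}|\le k|F_z|$ a.e.; constants are allowed. We use the following facts \cite{AIM,GH,Po}.
\begin{itemize}
\item[(a)] Locally uniform limits of $K$-qr maps are $K$-qr. A $K$-qr map on $\UU$ or $\HH$ has the form $\Psi\circ\chi$, where $\Psi$ is holomorphic and $\chi$ is a $K$-qc self-map (Sto\"ilow).
\item[(b)] Let $\chi$ be a $K$-qc map of the sphere with $\chi(0)=0$. Near $0$ we have $|z|^K\preceq|\chi(z)|\preceq|z|^{1/K}$, and $|\chi(z)|\approx|\chi(z')|$ if $|z|=|z'|$. Every sequence $r\to0$ has a subsequence along which $\chi(rz)/|\chi(r)|$ tends locally uniformly to a $K$-qc map of $\CC$. If $\chi(\infty)=\infty$, the analogous statements hold at $\infty$.
\item[(c)] A $K$-qc self-map of $\HH$ extends by reflection to a $K$-qc map of the sphere. Lipschitz Jordan domains are quasidisks, and a conformal map onto a quasidisk has a qc extension. Two points $w,w'$ of a $K$-quasidisk can be joined in it by a curve of length at most $C(K)|w-w'|$.
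\item[(d)] (Warschawski, \cite[Theorem 3.9]{Po}.) If $\varphi$ maps $\HH$ conformally onto a piecewise Lyapunov domain and $\varphi(0)=b$, then $(\varphi(w)-b)/w^{\alpha(b)}$ has a finite nonzero limit at $0$.
\item[(e)] (Becker \cite{Be}.) If $H$ is holomorphic on $\UU$, $H'\neq0$ and $(1-|z|^2)|H''/H'|\le k<1$, then $H$ extends to a $\frac{1+k}{1-k}$-qc map of the plane.
\end{itemize}

\subsection{Maps with the extremal H\"older exponent}

\begin{proposition}\label{rigid}
Let $\chi_1,\chi_2$ be $K$-qc maps of the sphere which fix $0$. Then along some sequence $r\to0$, uniformly in $\theta$,
\[
\chi_j(re^{i\theta})=\chi_j(r)e^{i\theta}+o(r^{1/K}),\qquad j=1,2 .
\]
\end{proposition}

\begin{proof}
Let $m_j(\rho)=\min_{|z|=\rho}|\chi_j|$. If $m_j(\rho)=o(\rho^{1/K})$, then by (b) the formula for $\chi_j$ holds along every sequence.

Suppose instead that $m_j(\rho)\ge c\rho^{1/K}$ along a sequence $\rho\to0$. For a.e.\ small $r$ the map $\chi_j$ is absolutely continuous on $|z|=r$, and $\log\chi_j$ increases by $2\pi i$ along this circle. Hence
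\[
\ell_j(r):=\int_0^{2\pi}|\partial_\theta\log\chi_j(re^{i\theta})-i|^2d\theta=\int_0^{2\pi}|\partial_\theta\log\chi_j|^2d\theta-2\pi .
\]
Since $|\partial_\theta\chi_j|^2\le Kr^2J_{\chi_j}$, a change of variables gives, for a small fixed $r_0$,
\[
\int_\rho^{r_0}\ell_j(r)\frac{dr}r\le2\pi K\log\frac{C}{m_j(\rho)}-2\pi\log\frac{r_0}\rho .
\]
The right side is bounded along our sequence, so $\int_0^{r_0}\ell_j\,dr/r<\infty$. Choose $r\to0$ so that $\ell_j(r)\to0$ for all $j$ of this second kind. Then $\chi_j(re^{i\theta})=\chi_j(r)e^{i\theta}(1+o(1))$, and $|\chi_j(r)|\preceq r^{1/K}$ by (b).
\end{proof}

\section{Main result}\label{main}

\subsection{Auxiliary results}

\begin{lemma}\label{hopf}
Let $\Psi$ be holomorphic and zero-free in a half-disk $\HH\cap\{|w|<r_0\}$, and let $\lambda\in\RR$. Suppose that $A=\arg\Psi-\lambda\arg w$ is bounded, and denote by $A(x)$ its a.e.\ boundary values on $\RR$.
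\begin{itemize}
\item[(I)] If $A(x)\to0$ as $x\to0$ outside a null set, then $A(w)\to0$ as $w\to0$ and $|\Psi(iy)|=y^{\lambda+o(1)}$. Moreover $\Psi(\rho w)/|\Psi(i\rho)|\to w^\lambda$ locally uniformly in $\HH$ as $\rho\to0$.
\item[(II)] If $|A(x)|\preceq|x|^{\mu'}$ a.e.\ for some $\mu'\in(0,1)$, then $|\Psi(iy)|\approx y^\lambda$ for small $y$.
\end{itemize}
\end{lemma}

\begin{proof}
The bounded harmonic function $A$ is the Poisson integral of its boundary values. So $A(w)\to0$ in case (I). In case (II), comparison with the harmonic function $\re\big((-iw)^{\mu'}\big)\approx|w|^{\mu'}$ gives $|A(w)|\preceq|w|^{\mu'}$. Now use the interior gradient estimate in an angle $\epsilon<\arg w<\pi-\epsilon$. It shows that $|\Psi'/\Psi-\lambda/w|=|\nabla A|$ is $o(1/|w|)$ in the first case and $O(|w|^{\mu'-1})$ in the second. Integration gives the assertions.
\end{proof}

The next lemma is needed only for linear systems.

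\begin{lemma}\label{lin}
Let $1<\alpha<2$, and let $\sigma,\tau$ be $K$-qc self-maps of $\HH$ which fix $0$ and $\infty$. Suppose that $G_t=\tau^\alpha-t\sigma^{\alpha-1}$ is $K$-qr for every $t>0$. Then $Q=\sigma^{\alpha-1}/\tau^\alpha$ satisfies $|Q(z)|\to\infty$ as $z\to0$.
\end{lemma}

\begin{proof}
On the positive axis $G_t$ is real. On the negative axis it equals $e^{i\alpha\pi}(|\tau|^\alpha+t|\sigma|^{\alpha-1})$. Write $G_t=\Psi_t\circ\chi_t$ as in (a), with $\chi_t$ fixing $0$ and $\infty$. Then $P(w)=\Psi_t(w)/w^{\alpha-1}$ is real on $\RR\setminus\{0\}$, so it extends holomorphically to $\CC\setminus\{0\}$. It is $o(1/|w|)$ at $0$, and it has polynomial growth by (b). Thus $P$ is a nonzero polynomial. Let $d_0\le d_\infty$ be the lowest and the highest degree of its terms. The variation of $\arg G_t$ along the half-circle $|z|=r$ is $(\alpha-1+d_0)\pi$ for small $r$, and $(\alpha-1+d_\infty)\pi$ for large $r$.

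In particular each $G_t$ has finitely many zeros. So on $(0,\infty)$ the positive function $Q$ takes each value finitely often, and it has limits in $[0,\infty]$ at both ends. Neither limit is finite and positive. Otherwise a subsequential limit of the pairs $\sigma(rz)/\sigma(r)$, $\tau(rz)/\tau(r)$ would satisfy the hypotheses and have $Q\equiv1$ on $(0,\infty)$, contrary to what we have just proved.

By (b), $|Q(z)|\approx Q(|z|)$. Hence one of the two terms of $G_t$ dominates the other on large half-circles, and $d_\infty\le1$. If $Q\to0$ at $0$, then $\tau^\alpha$ dominates on small half-circles, and $d_0=1$. Then $P(w)=cw$, so $G_t$ has no positive zero. This is false for $t=1/Q(1)$.
\end{proof}

\subsection{The local theorem}
Let $f_1\ne f_2$ be as in Theorem \ref{A}. By $(\mathrm E_K)$ the difference $F=f_1-f_2$ is $K$-qr. It is not constant, since $D$ is bounded. Write
\begin{equation}\label{st}
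F=\Psi\circ\chi,\qquad g_j=f_j\circ\chi^{-1},\qquad\text{so that}\quad\Psi=g_1-g_2 .
\end{equation}
The holomorphic function $\Psi$ is continuous up to the boundary, and its boundary zeros form a closed null set.

Suppose now that $D$ is regulated and that $f_1(a)=f_2(a)=b$ for some $a\in\TT$. In this subsection $\alpha=\alpha(b)$. M\"obius changes of the variables and a rigid motion of $D$ lead to the following setting.
\begin{itemize}
\item[(Loc):] The maps $f_j$ and $\Psi$ are defined on $\HH$, and $a=\chi(a)=b=0$. The tangent sector of $D$ at $0$ is $\{0<\arg w<\alpha\pi\}$.
\end{itemize}
After these changes $f_1$, $f_2$ and $F$ are still $K$-qr. If the system is linear, so are all real linear combinations of $f_1$ and $f_2$. The half-plane case in (S-1) is the following hypothesis.
\begin{itemize}
\item[(Hp):] $\Psi$ has no zeros in $\HH$ near $0$, and a branch of $\arg\Psi$ has all its cluster values at $0$ in an interval $[\beta-\pi,\beta]$ whose interior contains $0$ and $(\alpha-1)\pi$.
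\end{itemize}

\begin{theorem}\label{local}
Assume {\rm(Loc)} and {\rm(Hp)}. Then:
\begin{itemize}
\item[(I)] $K^2(\alpha-1)\ge\alpha$.
\item[(II)] If $D$ is piecewise Lyapunov, then $K^2(\alpha-1)>\alpha$.
\item[(III)] The system is not linear.
\end{itemize}
\end{theorem}

\begin{proof}
Let $x$ be real and small, with $\Psi(x)\ne0$. The points $g_1(x)$ and $g_2(x)$ lie on the same side of the vertex, and $\Psi(x)$ is the chord between them. Hence, modulo $\pi$, $\arg\Psi(x)$ tends to $0$ as $x\to0+$, and to $(\alpha-1)\pi$ as $x\to0-$. By (Hp) these are the actual limits of our branch. So Lemma \ref{hopf}(I) applies with $\lambda=\alpha-1$, and
\begin{equation}\label{arg}
A(w):=\arg\Psi(w)-(\alpha-1)\arg w\to0,\qquad|\Psi(iy)|=y^{\alpha-1+o(1)} .
\end{equation}
Since $\Psi(0)=0$, we get $\alpha\ge1$.

Let $\varphi:\HH\to D$ be conformal with $\varphi(0)=0$. Then $f_j=\varphi\circ\chi_j$, where the $\chi_j$ are $K$-qc self-maps of $\HH$ fixing $0$. Lemma \ref{hopf}(I) applies to $\varphi$ with $\lambda=\alpha$. Together with (b) and (c) it gives $|\varphi(w)|=|w|^{\alpha+o(1)}$.

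\emph{Proof of} (I). Let $M(r)$ be the maximum of $|F|$ on the half-circle $|z|=r$. The image of this half-circle under $\chi$ contains a point $iy$ with $r^K\preceq y\preceq r^{1/K}$. Hence $M(r)\ge r^{K(\alpha-1)+o(1)}$ by \eqref{arg}. On the other hand $|F|\le|f_1|+|f_2|$, so $M(r)\le r^{\alpha/K+o(1)}$. Thus $K(\alpha-1)\ge\alpha/K$.

\emph{Proof of} (II). Suppose that $K(\alpha-1)=\alpha/K$. We remove the $o(1)$ by the device of \cite{BM}. Consider a chord whose ends lie on one side of the vertex, within distance $\rho$ of it. By the Lyapunov condition it makes an angle $O(\rho^\mu)$ with the tangent to that side at the vertex. Since $g_j=\varphi\circ\chi_j\circ\chi^{-1}$, (b) and (d) give $|g_j(x)|\preceq|x|^{\alpha/K^2}$. Therefore
\[
|A(x)|\preceq|x|^{\mu'},\qquad\mu'=\mu\alpha/K^2\in(0,1).
\]
By Lemma \ref{hopf}(II), $|\Psi(iy)|\approx y^{\alpha-1}$. As above, this gives
\begin{equation}\label{low}
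M(r)\succeq r^{K(\alpha-1)}=r^{\alpha/K}.
\end{equation}
By Proposition \ref{rigid} and (d), along a sequence $r\to0$ there are constants $c_r$ with
\[
F(re^{i\theta})=c_re^{i\alpha\theta}+o(r^{\alpha/K}),\qquad0\le\theta\le\pi .
\]
By \eqref{low}, $|c_r|\succeq r^{\alpha/K}$. So the variation of $\arg F$ along these half-circles tends to $\alpha\pi$. By \eqref{arg} it tends to $(\alpha-1)\pi$, which is a contradiction.

\emph{Proof of} (III). Suppose that the system is linear. By (I), $\alpha>1$. Fix $j$ and put $Q_j(r)=|F(ir)|/|f_j(ir)|$. Every sequence $r_n\to0$ has a subsequence along which
\[
\chi(r_nz)/\chi(r_n)\to\sigma(z),\qquad\chi_j(r_nz)/\chi_j(r_n)\to\tau(z).
\]
By Lemma \ref{hopf}(I), suitable positive multiples of $F(r_nz)$ and $f_j(r_nz)$ converge to $\sigma^{\alpha-1}$ and $\tau^\alpha$, locally uniformly in $\HH$. By linearity and (a), the pair $\sigma,\tau$ satisfies the hypotheses of Lemma \ref{lin}. So $Q_j(xr_n)/Q_j(r_n)$ converges, locally uniformly for $x>0$, to a positive continuous function which tends to $\infty$ as $x\to0$.

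Arguing by contradiction, we draw two conclusions for small $r$. First, $Q_j(r')\approx Q_j(r)$ for $r/2\le r'\le r$. Second, there is $\Lambda$, independent of $r$, such that $Q_j(r')\ge2Q_j(r)$ for some $r'\in[r/\Lambda,r/2]$. By iteration, $Q_j(r)\to\infty$ as $r\to0$, for $j=1,2$. This is impossible, because $1/Q_1+1/Q_2\ge1$.
\end{proof}

\subsection{The global count}

\begin{proof}[Proof of Theorem \ref{A}]
We use \eqref{st} on $\UU$, with $\chi$ chosen so that $\Psi(0)\ne0$.

Since $D$ is Lipschitz, a partition of unity gives a continuous unit vector field $\nu$ on $\partial D$ and $\eta>0$ such that
\begin{equation}\label{cone}
p+te\in D,\quad p-te\notin\overline D\qquad(p\in\partial D,\ |e-\nu(p)|<\eta,\ 0<t<\eta).
\end{equation}
The loop $p+t\nu(p)$ can be contracted in $D$ to a point $w_0$. So $\nu$ has the same winding number as $w_0-p$, namely $1$. Approximate a continuous argument of $\nu(g_2(w))/w$ on $\TT$ by the imaginary part of a polynomial $P$. We obtain $G(w)=we^{P(w)}$ with $\big|G/|G|-\nu\circ g_2\big|<\eta$ on $\TT$.

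Let $\epsilon\ne0$ be real and small. By \eqref{cone}, $g_2+\epsilon G$ omits $\partial D$ on $\TT$. The loops $g_1|_\TT$ and $g_2|_\TT$ are homotopic in $\partial D$. Hence $\Psi-\epsilon G=g_1-(g_2+\epsilon G)$ is zero-free on $\TT$ and has the same winding number as $-\epsilon G$. For $R=\Psi/G$ the argument principle gives:
\begin{itemize}
\item[($*$)] $R$ takes every small real value $\epsilon\ne0$ exactly once in $\UU$, and never on $\TT$.
\end{itemize}
Near an interior zero of order $d$, the function $R$ takes each small value $d$ times. This proves (I).

For (II), let $w_1\in\TT$ be a zero of $\Psi$. Take an arbitrarily small disk $B$ centred at $w_1$ such that $\Psi\ne0$ on $\partial B\cap\overline\UU$; almost every radius will do. There is $\epsilon_0>0$ such that $R$ omits $(-\epsilon_0,0)\cup(0,\epsilon_0)$ on the boundary of $B\cap\UU$. So the number of solutions of $R=\epsilon$ in $B\cap\UU$ is constant on each of these two intervals. We claim that the two constants are not both zero.

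Suppose they are. Since $R(w_1)=0$ and $R$ is open, $R$ then takes no real value in $\UU$ near $w_1$. Replacing $\Psi$ by $-\Psi$, that is, interchanging $f_1$ and $f_2$, we may assume that $\im R<0$ there. Pass to the setting (Loc) at this zero, and let $\beta\in[0,2\pi)$ be the argument of $G(w_1)$ after the rotation. By \eqref{cone}, $\beta$ lies in the interior of $[0,\alpha(b)\pi]$, and $\beta+\pi$ lies in the interior of $[\alpha(b)\pi,2\pi]$. So $0$ and $(\alpha(b)-1)\pi$ belong to $(\beta-\pi,\beta)$. Since $\arg\Psi=\arg G+\arg R$, hypothesis (Hp) holds. As $(\alpha-1)/\alpha$ increases with $\alpha$, Theorem \ref{local} contradicts each of the assumptions (a), (b), (c) of Theorem \ref{A}. The claim follows.

Now take any finite set of zeros of $\Psi$, disjoint neighbourhoods of them, and a small $\epsilon>0$. Each interior zero of order $d$ gives $2d$ solutions of $R=\pm\epsilon$. Each boundary zero gives at least one. By ($*$) there are two solutions in all.
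\end{proof}

\section{Proof that the bound on $K$ is sharp}\label{sharp}

We prove Theorem \ref{B}. Put $K_0=\sqrt{\alpha/(\alpha-1)}<K$. We may assume that near $0$ the domain $D$ is the sector $\{0<\arg w<\alpha\pi\}$. There we use the coordinate $\zeta=w^{1/\alpha}=|\zeta|e^{i\theta}\in\HH$.

Let $T_t$, $t\in\RR$, be the group of conformal automorphisms of $D$ which fix two boundary points $b_1,b_2\ne0$. By reflection, $T_t$ has the form $\zeta\mapsto\zeta+t\,a(t,\zeta)$ near the corner. Here $a$ is analytic near $(0,0)$, real for real $\zeta$, and $a(0,0)\ne0$.

Let $\rho>0$ and $t/\rho>0$ be small. Outside the sector $\{|\zeta|<\rho\}$ put $T=T_t$ and $S=\mathrm{id}$. Inside it put
\[
T:\ \zeta\mapsto\zeta+t\,\frac{|\zeta|}\rho\,a(t,\zeta),\qquad S:\ \zeta\mapsto\rho\Big(\frac{|\zeta|}\rho\Big)^{1/K_0}e^{i\theta}.
\]
In the coordinate $\zeta$, the inner piece of $T$ differs from the identity by a map with Lipschitz constant $O(t/\rho)$. It preserves the real axis and agrees with $T_t$ on $|\zeta|=\rho$. So it maps the half-disk homeomorphically onto the same region as $T_t$ does. Thus $T$ is a $(1+O(t/\rho))$-qc self-map of $D$. It fixes $0$, $b_1$ and $b_2$, and it is not the identity. The map $S$ is a $K_0$-qc self-map of $D$.

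Consider $W=T\circ S-S$, where the difference is taken in the $w$-plane. It is locally Lipschitz in $D$, and holomorphic outside the sector. Inside the sector,
\[
T(w)-w=\zeta^\alpha\big((1+u)^\alpha-1\big),\qquad u=\frac t\rho\,e^{-i\theta}a(t,\zeta).
\]
The function $((1+u)^\alpha-1)/u$ is holomorphic and nonzero near $u=0$. So in the conformal coordinate $s+i\theta=\log(\zeta/\rho)$, $s<0$,
\[
\log W=\text{const}+\frac{\alpha}{K_0}\,s+i(\alpha-1)\theta+E(s,\theta),\qquad|\nabla E|\preceq\rho+t/\rho .
\]
The linear part preserves orientation and has dilatation $\alpha/(K_0(\alpha-1))=K_0$.

Let $\varphi:\UU\to D$ be conformal. For small $\rho$ and $t/\rho$, the maps $f_1=S\circ\varphi$ and $f_2=T\circ S\circ\varphi$ are therefore $K$-qc, and $f_2-f_1$ is $K$-qr. This says that for a.e.\ $z$ the assignment
\[
0\mapsto0,\qquad(f_1)_z\mapsto(f_1)_{\bar z},\qquad(f_2)_z\mapsto(f_2)_{\bar z}
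\]
is well defined and $k$-Lipschitz. By Kirszbraun's theorem it has a $k$-Lipschitz extension $\cH(z,\cdot)$ to $\CC$. The $k$-Lipschitz maps vanishing at $0$ form a compact metric space, and the extension property is a closed condition on the data and the map. So the Kuratowski--Ryll-Nardzewski theorem gives a choice which is measurable in $z$. Then $(\mathrm E_K)$ holds, and $f_1\ne f_2$ are Riemann solutions which agree at the preimages of $0$, $b_1$ and $b_2$. \qed

\begin{remark}
If $T_t$ is instead the group which fixes an interior point, we get two solutions which agree at one interior and one boundary point.
\end{remark}

\section{Proof that uniqueness fails on a quasidisk}\label{wild}

We prove Theorem \ref{C}; the notation of Sections \ref{main} and \ref{sharp} is no longer in force. We let $\omega$ resonate with the oscillations of $\partial D$ at many scales. Each scale turns the boundary condition for the difference of two solutions by a small angle, and these angles add up. Bounded holomorphic functions of large radial variation go back to Rudin \cite{Ru}. Keeping a gap series bounded by a stopping rule is a known device; compare Wolff \cite{Wo}.

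We work in the strip $\Sigma=\{\zeta=x+iy:0<y<\pi\}$, which $Z(\zeta)=(e^\zeta-i)/(e^\zeta+i)$ maps onto $\UU$. Equation \eqref{harm} keeps its form under this change of variable. Let $h,g$ be holomorphic with $h'\ne0$ and $g'=\omega h'$, and let $f=h+\bar g$. For $V=Df\cdot v=h'v+\overline{\omega h'v}$, direct differentiation gives
\[
V_{\bar\zeta}-\bar\omega\,\overline{V_\zeta}=(1-|\omega|^2)\,h'\,(v_{\bar\zeta}-q\bar v),\qquad q=-\frac{\overline{\omega'}}{1-|\omega|^2}\,\frac{\overline{h'}}{h'} .
\]
Let $\mathcal L$ be the set of nonzero functions $\Phi=\sum_{|l|\le m}a_le^{l\zeta}$ with real $a_l$. They are real on $\partial\Sigma$. Put $X=\overline\Phi/\Phi$. As in the similarity principle of Bers and Vekua, for real $t$ the map $V=Df\cdot(t\Phi e^s)$ solves \eqref{harm} whenever
\begin{equation}\label{seq}
s_{\bar\zeta}=qXe^{-2i\im s}.
\end{equation}

\subsection{A linear problem in the strip}
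Let $\langle s\rangle$ be the supremum of $|s(\zeta)-s(\zeta')|/|\zeta-\zeta'|^{1/2}$ over $0<|\zeta-\zeta'|\le1$. For $F\in L^\infty(\Sigma)$ put
\[
\cK F(\zeta)=\im\iint_\Sigma\Lambda(\zeta,\zeta')F(\zeta')\,dx'dy',\qquad
\Lambda(\zeta,\zeta')=\frac{-i\sin y}{2\pi\sinh\frac{\zeta'-\bar\zeta}2\,\sinh\frac{\zeta'-\zeta}2}.
\]
The kernel is $4\partial_{\zeta'}$ of the Green function of $\Sigma$. So $\Delta\cK F=4\im F_\zeta$, and $\cK F=0$ on $\partial\Sigma$. For real $\zeta'$ the kernel is $-2i$ times the Poisson kernel. We have $|\sinh\frac{a+ib}2|^2=\sinh^2\frac a2+\sin^2\frac b2$ and $(y+y')\sin y\le2\pi y\sin\frac{y+y'}2$, and therefore
\begin{equation}\label{ker}
|\Lambda(\zeta,\zeta')|\preceq\frac{y\,e^{-|x-x'|/4}}{|\zeta'-\zeta|\,|\zeta'-\bar\zeta|}\le\frac{e^{-|x-x'|/4}}{|\zeta'-\zeta|}.
\end{equation}

Let $\psi$ be a bounded real function on $\partial\Sigma$ with $\langle\psi\rangle<\infty$. There is a unique $s\in C(\overline\Sigma)\cap W^{1,2}_{\rm loc}(\Sigma)$ with bounded imaginary part such that
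\begin{equation}\label{rh}
s_{\bar\zeta}=F,\qquad\im s=\psi\ \text{ on }\partial\Sigma,\qquad\re s(i\pi/2)=0 .
\end{equation}
Indeed, $\im s$ is the sum of $\cK F$ and the bounded harmonic extension of $\psi$, and $\re s$ is found by integration. Moreover
\begin{equation}\label{hol}
\|\im s\|_\infty+\langle s\rangle\le C_0\big(\|F\|_\infty+\|\psi\|_\infty+\langle\psi\rangle\big).
\end{equation}
To see this, subtract the Cauchy transform of the restriction of $F$ to $\{|x-x_0|<3\}$, and apply Privalov's theorem locally to the holomorphic remainder.

For a function $u$ on $\Sigma$ we use the norms
\begin{gather*}
\|u\|_y=\sup_{x_0}\int_{x_0}^{x_0+1}|u(x+iy)|\,dx,\\
\|u\|_*=\int_0^\pi\|u\|_y\,dy,\qquad[u]_n=\int_0^\pi\|u\|_y\,ne^{-ny}dy .
\end{gather*}
Functions of $x$ are also regarded as functions on $\Sigma$. Fix $0<\delta\le1/8$ and put
\[
\Gamma(x)=\pi(m+2)\tanh x,\qquad P_n(\zeta)=ne^{-ny}\exp\big(-inx-2i\delta e^{-ny}\sin nx\big).
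\]
Let $\cP\Gamma$ be the bounded harmonic function equal to $\Gamma$ on $y=0$ and to $0$ on $y=\pi$. Let $\beta=\int_0^1J_1(2\delta\tau)\,d\tau>0$, where $J_1$ is the Bessel function.

\begin{lemma}\label{K}\hfill
\begin{itemize}
\item[(I)] $[\cK F]_n\preceq\|F\|_*$, uniformly in $n$.
\item[(II)] If $|F|\le ne^{-ny}$, then $\|\cK F\|_y\preceq\min\{1,(ny)^{1/2}\}$, uniformly in $n$.
\item[(III)] As $n\to\infty$, $\cK(\Gamma P_n)\to2\beta\,\cP\Gamma$ uniformly on $\{y\ge y_0\}$ for each $y_0>0$.
\item[(IV)] $\sup_{\Phi\in\mathcal L}\|X-1\|_y\to0$ as $y\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{ker} and the Cauchy--Schwarz inequality, $\int|\Lambda|\,dx'\preceq y|y^2-y'^2|^{-1/2}$. Since $\Lambda$ is a convolution kernel in $x$,
\[
\|\cK F\|_y\preceq\int_0^\pi\frac{y}{|y^2-y'^2|^{1/2}}\,\|F\|_{y'}\,dy'.
\]
Part (I) follows because $\sup_{T>0}\int_0^\infty(\tau/|\tau-T|)^{1/2}e^{-\tau}d\tau<\infty$.

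In (II) the right side is at most $\int_0^\infty Te^{-T\tau}|1-\tau^2|^{-1/2}d\tau$, where $T=ny$. The inequality $Te^{-T\tau}\le(T/\tau)^{1/2}$ gives the bound $T^{1/2}$. The inequality $Te^{-T\tau}\le1/\tau$, used for $\tau>1/2$, gives the bound $1$.

The function $P_n$ has period $2\pi/n$ in $x$, and its mean is $-ne^{-ny}J_1(2\delta e^{-ny})$. The integral of this mean over $y$ tends to $-\beta$. For $y\ge y_0$ and $y'\le y_0/2$ the functions $\zeta'\mapsto\Lambda(\zeta,\zeta')\Gamma(x')$ are uniformly equicontinuous and are $O(e^{-|x-x'|/4})$. For $y'>y_0/2$, $P_n\to0$ uniformly. So the limit in (III) is $\im\big((-2i)(-\beta)\big)\cP\Gamma$.

For (IV), note that $\mathcal L$ is invariant under real translations and real scalings. So it suffices to take $x_0=0$ and $\sum a_l^2=1$. If $\Phi_n\to\Phi\ne0$ and $y_n\to0$, then $X_n(x+iy_n)\to1$ wherever $\Phi(x)\ne0$. Compactness and dominated convergence finish the proof.
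\end{proof}

\subsection{Construction of the system}

\begin{proposition}\label{turn}
For every large $N$ there are numbers $n_j\ge2n_{j-1}$, $1\le j\le N$, with $n_0=1$, and an entire function $\omega$, bounded on every horizontal strip, with the following properties. Put
\[
L=\delta\sum_{j=1}^Ne^{in_j\zeta},\qquad h'=Z'e^L .
\]
\begin{itemize}
\item[(I)] $|\omega|\le2N^{-1/4}$ on $\Sigma$, and $|q|\le1/5$ for $y\ge\pi/4$.
\item[(II)] Let $\Phi\in\mathcal L$, and let $s\in C(\overline\Sigma)$ solve \eqref{seq}. If $\gamma=\im s$ is bounded and $|\gamma|\le1/N$ on $\partial\Sigma$, then $|\gamma-\cP\Gamma|\le1/5$ for $y\ge\pi/4$.
\end{itemize}
\end{proposition}

\begin{proof}
Put $\kappa=N^{-1/4}$ and $B=\|\Gamma\|_\infty/(2\beta)$. In this proof the constants in $\preceq$ depend only on $m$ and $\delta$.

\emph{Step 1. The induction.} Start with $\omega_0=L_0=0$. Given $\omega_{j-1}$ and $L_{j-1}$, let
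\[
Y_j=\frac{\overline{Z'}}{Z'}\,e^{-2i\im L_{j-1}} .
\]
This function is unimodular, and it is Lipschitz on $\overline\Sigma$ because $Z''/Z'=-Z$. On $\RR$ define
\[
\gamma_j=\Big(1-\frac jN\Big)\Gamma,\qquad\lambda_j=\max\Big\{0,1-\frac{|\omega_{j-1}|}\kappa\Big\},\qquad e_j=\frac{i\lambda_j\Gamma Y_je^{-2i\gamma_j}}{2\beta}.
\]
The function $e_j$ is uniformly continuous, and $|e_j|\le B\lambda_j$. Its convolution with a suitable Fej\'er kernel is an entire function $E_j$ with $|E_j-e_j|\le1/N$ on $\RR$ and $|E_j(\zeta)|\le Be^{\sigma_j|y|}$ for some $\sigma_j$. Put
\[
w_j=\frac{E_je^{in_j\zeta}}N,\quad\omega_j=\omega_{j-1}+w_j,\quad L_j=L_{j-1}+\delta e^{in_j\zeta},\quad F_j=\frac{\Gamma P_{n_j}}{2\beta N}.
\]
Here $n_j\ge\max\{N^2n_{j-1},\sigma_j\}$ is chosen so large that:
\begin{itemize}
\item[(i)] $\big|\int_{x_0}^{x_0+1}w_j\overline{\omega_{j-1}}\,dx\big|\le N^{-2}$ for all $x_0\in\RR$;
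\item[(ii)] $\|w_j'-in_jE_j(x)e^{in_j\zeta}/N\|_*\le N^{-2}$;
\item[(iii)] $[Y_j(\zeta)-Y_j(x)]_{n_j}+[\cP\Gamma-\Gamma]_{n_j}+[X-1]_{n_j}\le1/N$ for all $\Phi\in\mathcal L$;
\item[(iv)] $[\cK F_j-\cP\Gamma/N]_{n_l}\le N^{-2}$ for $1\le l<j$;
\item[(v)] $|\cK F_j-\cP\Gamma/N|+|F_j|+|w_j'|\le N^{-2}$ for $\pi/8\le y<\pi$.
\end{itemize}
This is possible because each left side tends to $0$ as $n_j\to\infty$. For (i), integrate by parts. The function in (ii) is $O((1+n_jy)e^{-n_jy})$. For (iii)--(v), use parts (II)--(IV) of Lemma \ref{K} and dominated convergence. Finally let $\omega=\omega_N$.

\emph{Step 2. The size of $\omega$.} If $B/N\le\kappa$, then on $\RR$
\[
|\omega_j|\le|\omega_{j-1}|+B\lambda_j/N+N^{-2}\le\max\{\kappa,|\omega_{j-1}|\}+N^{-2}.
\]
Hence $|\omega|\le2\kappa$ on $\RR$. The same holds in the upper half-plane, where $\omega$ is bounded. By (v), $|q|\le2/N$ for $y\ge\pi/8$. This proves (I).

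By (i), $\int_{x_0}^{x_0+1}|\omega_j|^2dx\le j(B^2+2)N^{-2}\preceq\kappa^4$. Since $0\le1-\lambda_j\le|\omega_{j-1}|/\kappa$, we get
\begin{equation}\label{lam}
[1-\lambda_j]_{n_j}\preceq\kappa .
\end{equation}

\emph{Step 3. The coefficient $q$.} We have $(1-|\omega|^2)q=\sum q_j$, where
\[
q_j=-\overline{w_j'}\;Y_j(\zeta)\,\exp\big(-2i\delta e^{-n_jy}\sin n_jx\big)\,e^{-2i\im(L-L_j)} .
\]
By (ii), up to an error of $\|\cdot\|_*$-norm at most $N^{-2}$, the function $q_jX$ equals
\[
\frac iN\,\overline{E_j(x)}\,Y_j(\zeta)\,P_{n_j}\,X\,e^{-2i\im(L-L_j)} .
\]
Here $[L-L_j]_{n_j}\le\sum_{l>j}n_j/n_l\preceq N^{-2}$. By this and (iii), we may replace the last two factors by $1$, $Y_j(\zeta)$ by $Y_j(x)$, and $E_j$ by $e_j$, at a total cost $\preceq N^{-2}$. The result is $\lambda_jF_je^{2i\gamma_j}$. By \eqref{lam},
\begin{equation}\label{qj}
\|q_jX-F_je^{2i\gamma_j}\|_*\preceq\kappa/N .
\end{equation}

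\emph{Step 4. The angles add up.} Let $s$ be as in (II), and put $F=qXe^{-2i\gamma}$. By the maximum principle, $|\gamma-\cK F|\le1/N$. By \eqref{qj} and $|\omega|\le2\kappa$,
\begin{equation}\label{dec}
F=\sum_{l=1}^N(F_l+R_l)+R,\qquad R_l=F_l\big(e^{-2i(\gamma-\gamma_l)}-1\big),\qquad\|R\|_*\preceq\kappa .
\end{equation}
Let $d_j=[\gamma-\gamma_j]_{n_j}$. Then $\|R_l\|_*\le2Bd_l/N$ and $|F_l+R_l|\le Bn_le^{-n_ly}/N$. Write
\begin{align*}
\gamma-\gamma_j={}&(\gamma-\cK F)+\cK R+\sum_{l\le j}\cK(F_l+R_l)\\
&+\sum_{l>j}\Big(\cK F_l-\frac{\cP\Gamma}N\Big)+\Big(1-\frac jN\Big)(\cP\Gamma-\Gamma)+\sum_{l>j}\cK R_l ,
\end{align*}
and take the norm $[\cdot]_{n_j}$. By Lemma \ref{K}(II), the third term contributes at most a constant times $N^{-1}\sum_{l\le j}(n_l/n_j)^{1/2}\preceq1/N$. By (iv) and (iii), the fourth and the fifth contribute at most $1/N$ each. To the second and the last we apply Lemma \ref{K}(I). Thus
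\[
d_j\le C\kappa+\frac CN\sum_{l>j}d_l ,\qquad C=C(m,\delta).
\]
Downward induction gives $d_j\le C\kappa(1+C/N)^{N-j}\le Ce^C\kappa$.

Now \eqref{dec} yields $\|F-\sum F_l\|_*\preceq\kappa$. Also $|F-\sum F_l|\le3/N$ for $y\ge\pi/8$. By \eqref{ker}, these two bounds give $|\cK(F-\sum F_l)|\preceq\kappa$ for $y\ge\pi/4$. Together with (v), this shows that $|\gamma-\cP\Gamma|\preceq\kappa$ there. So (II) holds for large $N$.
\end{proof}

\subsection{Proof of Theorem \ref{C}}
Take $h$ and $\omega$ from Proposition \ref{turn}, and let $f=h+\bar g$ with $g'=\omega h'$.

\emph{Proof of} (I). For $H=h\circ Z^{-1}$ we have $H'\circ Z=e^L$. Since $n_j\le2(n_j-n_{j-1})$,
\[
(1-|z|^2)\Big|\frac{H''}{H'}\Big|=2|L'|\sin y\le2\delta\sum_jn_jye^{-n_jy}\le4\delta\int_0^\infty ye^{-\tau y}d\tau=4\delta .
\]
By Becker's theorem, $H$ extends to a $\frac{1+4\delta}{1-4\delta}$-qc map of the plane. On the $3$-quasidisk $H(\UU)$ the derivative of $g\circ h^{-1}$ is bounded by $2N^{-1/4}$. By (c) and Kirszbraun's theorem, $g\circ h^{-1}$ extends to a map $G$ of $\CC$ with Lipschitz constant $O(N^{-1/4})$. Therefore $f\circ Z^{-1}=(\mathrm{id}+\overline G)\circ H$ has a $(1+\varepsilon)$-qc extension, and $|\omega|<\varepsilon$, if we fix first a small $\delta$ and then a large $N$. The map is bi-Lipschitz on $\UU$, because $L$ is bounded and (c) holds. Let $D=f(\Sigma)$. Since $f$ is real-analytic with nonzero Jacobian across both lines of $\partial\Sigma$, (I) is proved.

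\emph{Proof of} (II). Let $\zeta_1,\dots,\zeta_{m'}\in\overline\Sigma$, $m'\le m$, correspond to those of the given points which differ from $\pm1$. They are zeros of
\[
\Phi(\zeta)=\prod_{l=1}^{m'}e^{-\zeta}\big(e^\zeta-e^{\zeta_l}\big)\big(e^\zeta-\overline{e^{\zeta_l}}\big)\in\mathcal L .
\]
From now on constants may depend on $f$ and $\Phi$.

We first describe the boundary condition. For $\zeta\in\partial\Sigma$ and real $|\tau|\le1$ let
\[
c(\zeta,\tau)=Df(\zeta)^{-1}\big(f(\zeta+\tau)-f(\zeta)\big)/\tau,\qquad c(\zeta,0)=1 .
\]
All derivatives of $c$ are bounded, since $h''/h'$, $\omega$ and their derivatives are bounded on $\overline\Sigma$. Hence $\varrho=\tau|c|$ can serve as a parameter in place of $\tau$ for $|\varrho|\le\varrho_0$, with $\varrho_0$ independent of $\zeta$. Put $\Theta(\zeta,\varrho)=\arg c$. This function has bounded derivatives of each order, $\Theta(\zeta,0)=0$, and
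\begin{equation}\label{bc}
f(\zeta)+Df(\zeta)\cdot\big(\varrho e^{i\Theta(\zeta,\varrho)}\big)=f\big(\zeta+\tau(\zeta,\varrho)\big)\in\partial D .
\end{equation}

Let $\mathcal S$ be the set of $s\in C(\overline\Sigma)$ with
\[
\re s(i\pi/2)=0,\qquad\|\im s\|_\infty+\langle s\rangle\le C_0(\|q\|_\infty+1).
\]
It is convex, and compact for locally uniform convergence on $\overline\Sigma$. We claim that there is a constant $A$ such that
\begin{equation}\label{decay}
\re s\le A-(m+1)|x|
\end{equation}
for every $s\in\mathcal S$ which solves \eqref{seq} and has $|\im s|\le1/N$ on $\partial\Sigma$.

Indeed, let $\gamma=\im s$, and let $u(x)$ be the mean of $\re s$ over $\pi/4\le y\le3\pi/4$. Since $(\re s)_x=\gamma_y+2\re s_{\bar\zeta}$, Proposition \ref{turn} gives
\[
\Big|u'(x)-\frac2\pi\Big(\cP\Gamma\big(x+\tfrac{3\pi i}4\big)-\cP\Gamma\big(x+\tfrac{\pi i}4\big)\Big)\Big|\le\frac4{5\pi}+\frac25<\frac45 .
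\]
As $x\to\pm\infty$ we have $\cP\Gamma\to\pm(m+2)(\pi-y)$. Hence $\pm u'(x)\le-(m+1)$ for $\pm x\ge x_1$, with $x_1$ independent of $s$. The bound on $\langle s\rangle$ now gives \eqref{decay}.

For $t>0$ and $s\in\mathcal S$ define, on $\partial\Sigma$,
\[
\varrho_s=t\,\Phi\exp\big(\min\{\re s,\ A-(m+1)|x|\}\big),\qquad\psi_s=\Theta(\cdot,\varrho_s).
\]
Since $|\Phi|+|\Phi'|\preceq e^{m|x|}$, we have $\|\varrho_s\|_\infty+\langle\varrho_s\rangle\preceq t$, uniformly on $\mathcal S$. So for all small $t$ the function $\psi_s$ is defined, and $\|\psi_s\|_\infty+\langle\psi_s\rangle\le1/N$.

Assign to $s$ the solution of \eqref{rh} with data $F=qXe^{-2i\im s}$ and $\psi=\psi_s$. By \eqref{hol} this maps $\mathcal S$ into itself. The map is continuous, by the compactness of $\mathcal S$ and the uniqueness in \eqref{rh}. The Schauder--Tychonoff theorem gives a fixed point $s$. It satisfies \eqref{decay}, so that $\varrho_s=t\Phi e^{\re s}$. Put
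\[
v=t\Phi e^s,\qquad f_t=f+Df\cdot v .
\]
Then $f_t$ solves \eqref{harm}, and $|v|\preceq te^{-|x|}$. Regarded as a map of $\overline\UU$, $f_t$ is therefore continuous. It agrees with $f$ at $\pm1$ and at the zeros of $\Phi$, hence at all the given points.

By \eqref{bc}, on $\partial\Sigma$ we have $f_t(\zeta)=f(\zeta+\tau(\zeta))$ with $\tau$ real, continuous and bounded. So $f_t$ maps $\TT$ into $\partial D$ with degree one. By (a) and the argument principle, $f_t$ takes each value of $D$ exactly once in $\UU$, and takes no value outside $\overline D$. Being open, it takes no value of $\partial D$ in $\UU$ either. Thus $f_t$ is a Riemann solution for $D$. Different $t$ give different solutions, because $|v/\Phi|=t$ at $i\pi/2$. \qed

\section{Further comments and related results}

Theorem \ref{A}(II)(c) applies in particular to \eqref{harm}. So a harmonic qc map of $\UU$ onto a regulated domain is determined by its dilatation and three boundary values. No convexity or starlikeness is needed.

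In Theorem \ref{C} the given points may be interior. Hence Theorem \ref{A}(I) does not extend from Lipschitz domains to bi-Lipschitz images of the disk, however close the system is to the Cauchy--Riemann equations.

We have not treated domains with cusps. We also do not know whether three boundary values determine the Riemann solution of a linear system on every Lipschitz domain. The count in Section \ref{main} remains valid there, so only the half-plane case is in question.

\end{document}
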